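\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem*{rmk*}{Remark}
\newcommand{\1}{\mathbf 1}
\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[Bernstein Numbers of Non-compact Embeddings]{Sharp Bernstein Numbers of Non-compact Embeddings between Besov and Triebel--Lizorkin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

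\begin{abstract}
We find the exact order of the Bernstein numbers of every non-compact embedding between Besov and Triebel--Lizorkin spaces, on $\R^d$ and on bounded Lipschitz domains, and we decide which of these embeddings are strictly singular. For $\ell^{q_0}(\ell^{p_0})\hookrightarrow\ell^{q_1}(\ell^{p_1})$ the Bernstein numbers are computed exactly. This makes the classification theorem of Chuah, Lang and Yao quantitative, extends it to the Triebel--Lizorkin scale, and answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}

The limiting Sobolev embedding $W^{k,p}(\Omega)\hookrightarrow L^{\frac{dp}{d-kp}}(\Omega)$ is not compact, so its entropy and Kolmogorov numbers do not tend to zero. Its Bernstein numbers $b_n$ do. Results of this kind were obtained by Bourgain and Gromov \cite{BG} and by Lang and Mihula \cite{LM}, and they make the decay of $b_n$ a natural measure of how far an embedding is from being compact. See \cite{EL} for a survey, and \cite{Ngu} for compact Besov embeddings.

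Chuah, Lang and Yao \cite[Theorems 1.1 and 1.2]{CLY} determined which embeddings between Besov spaces are strictly singular, and which are finitely strictly singular, meaning that $b_n\to0$. In \cite[Section 6]{CLY} they asked for the rate of decay, and for a corresponding theory of Triebel--Lizorkin spaces. We settle both questions. Throughout the paper
\[
I:\As^{s_0}_{p_0q_0}\hookrightarrow\As^{s_1}_{p_1q_1},\qquad s_0,s_1\in\R,\quad p_0,p_1,q_0,q_1\in(0,\infty],
\]
where each letter $\As$ stands for $\Bs$ or $\Fs$, and $p<\infty$ for $\Fs$-spaces. Thus $I$ is of one of four types: $\Bs\Bs$, $\Bs\Fs$, $\Fs\Bs$, $\Fs\Fs$ (source first). We put $\kappa_i=q_i$ if the $i$-th space is a Besov space, and $\kappa_i=p_i$ otherwise.

On a bounded Lipschitz domain, it is well known that off the line $s_0-s_1=(\frac d{p_0}-\frac d{p_1})_+$ the embedding is either compact or does not exist. On that line we have the following.

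\begin{thm}\label{Thm::Dom}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and consider $I$ on $\Omega$ with $s_0-s_1=(\frac d{p_0}-\frac d{p_1})_+$.

If $p_0<p_1$, then $I$ exists if and only if $\kappa_0\le\kappa_1$. If $p_0\ge p_1$, then $I$ exists if and only if $q_0\le q_1$ and, in addition, $q_0\le p_0$ for type $\Bs\Fs$ and $p_1\le q_1$ for type $\Fs\Bs$. When $I$ exists it is non-compact, and the following hold.
\begin{enumerate}[(i)]
\item Let $p_0<p_1$. Then
\begin{equation}\label{Eqn::Sob}
b_n(I)\approx n^{-\min\left(\frac1{p_0}-\frac1{p_1},\ \frac1{\kappa_0}-\frac1{\kappa_1}\right)},
\end{equation}
and $I$ is not strictly singular if $\kappa_0=\kappa_1$.
\item Let $p_1<p_0=\infty$ and $q_0<q_1$. Put $\bar p=\max(p_1,2)$. Put $\rho=\min(\bar p,q_0)$ for type $\Bs\Bs$, and $\rho=q_0$ for type $\Bs\Fs$. Then
\begin{equation}\label{Eqn::Gamma}
b_n(I)\approx n^{-\gamma},\qquad\gamma=\min\Bigg(\frac1{\bar p},\ \frac{\frac1{q_0}-\frac1{q_1}}{1+\rho\big(\frac1{q_0}-\frac2{q_1}\big)_+}\Bigg),
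\end{equation}
except for type $\Bs\Fs$ with $\bar p<q_0<q_1=\infty$, where
\begin{equation}\label{Eqn::Log}
b_n(I)\approx\big(n\log(n+1)\big)^{-\frac1{2q_0}}.
\end{equation}
\item In all other cases $b_n(I)\approx1$, and $I$ fails to be strictly singular exactly when at least one of the following holds:
\begin{itemize}
\item $q_0=q_1$;
\item $p_0=p_1$ and $\kappa_0=\kappa_1$;
\item $I$ is of type $\Fs\Fs$ and $p_0<q_0$.
\end{itemize}
\end{enumerate}
\end{thm}

On $\R^d$ an embedding requires $s_0-s_1\ge\frac d{p_0}-\frac d{p_1}\ge0$, and it is never compact.

\begin{thm}\label{Thm::Rn}
Suppose that the embedding $I$ exists on $\R^d$.
\begin{enumerate}[(i)]
\item If $s_0-s_1=\frac d{p_0}-\frac d{p_1}>0$, then \eqref{Eqn::Sob} holds, and $I$ is not strictly singular if $\kappa_0=\kappa_1$.
\item If $s_0-s_1>\frac d{p_0}-\frac d{p_1}>0$, then $b_n(I)\approx n^{-(\frac1{p_0}-\frac1{p_1})}$.
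\item If $p_0=p_1$, then $I$ is not strictly singular, and in particular $b_n(I)\approx1$.
\end{enumerate}
\end{thm}

Behind \eqref{Eqn::Sob} is an identity.

\begin{thm}\label{Thm::Exact}
For $0<p_0\le p_1\le\infty$, $0<q_0\le q_1\le\infty$ and $n\ge1$,
\[
b_n\big(\ell^{q_0}(\ell^{p_0})\hookrightarrow\ell^{q_1}(\ell^{p_1})\big)=n^{-\min\left(\frac1{p_0}-\frac1{p_1},\ \frac1{q_0}-\frac1{q_1}\right)}.
\]
\end{thm}

The best earlier estimate known to us is \cite[Proposition 3.5]{CLY}, which is also the basis of \cite{CLY2}. It is an upper bound with the exponent $\min(\frac1{p_0},\frac1{q_0})(1-\max(\frac{q_0}{q_1},\frac{p_0}{p_1}))$. This is optimal only for some parameters: for $\ell^1(\ell^2)\hookrightarrow\ell^2(\ell^\infty)$ it gives $n^{-1/4}$ instead of $n^{-1/2}$. In the setting of Theorem~\ref{Thm::Dom}(ii), $b_n\to0$ is deduced in \cite{CLY} from a theorem of Lef\`evre and Rodr\'iguez-Piazza \cite{LR}, without a rate. The criterion for the existence of $I$ when $p_0<p_1$ is classical, and the qualitative statements for type $\Bs\Bs$ are those of \cite{CLY}.

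We single out two features of Theorem~\ref{Thm::Dom}.
\begin{itemize}
\item In \eqref{Eqn::Sob} the rate is the slower of those produced by a single frequency level and by one function from each level. This rule fails in (ii). For $\Bs^s_{\infty,2}(\Omega)\hookrightarrow\Bs^s_{2,\infty}(\Omega)$ both give $n^{-1/2}$, but $b_n\approx n^{-1/4}$.
\item For $p_1<p_0$ and $q_0<q_1$, the embedding $\Fs^s_{p_0q_0}(\Omega)\hookrightarrow\Fs^s_{p_1q_1}(\Omega)$ is strictly singular if and only if $q_0\le p_0$. No such threshold exists in the Besov scale.
\end{itemize}

Section~\ref{Sec::Prelim} contains the definitions and the reduction to sequence spaces. The main work is in Section~\ref{Sec::Seq}, where Theorem~\ref{Thm::Exact} is also proved. Theorems~\ref{Thm::Dom} and~\ref{Thm::Rn} are derived in Section~\ref{Sec::Proof}. Section~\ref{Sec::Further} treats homogeneous spaces and Sobolev--Lorentz embeddings.

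\section{Preliminaries}\label{Sec::Prelim}

All spaces are real. The constants in $\lesssim$ and $\approx$ may depend on the indices and on $\Omega$, but not on $n$ or on the subspace under consideration.

\begin{defn}
The $n$-th \emph{Bernstein number} of a bounded operator $U:X\to Y$ between quasi-normed spaces is
\[
b_n(U)=\sup_{\dim E=n}\ \inf_{0\ne x\in E}\|Ux\|_Y/\|x\|_X,
\]
where $E$ runs over subspaces of $X$. The operator is \emph{strictly singular} if it is not bounded below on any infinite-dimensional subspace.
\end{defn}

We have $b_n(WUV)\le\|W\|\,b_n(U)\,\|V\|$, and strict singularity is preserved under composition with bounded operators. If finite truncations of sequences converge in $X$, then they converge uniformly on the unit ball of each finite-dimensional subspace. In that case the Bernstein numbers of an inclusion can be computed on truncated sequences.

For the spaces $\As^s_{pq}(\R^d)$ we refer to \cite{Tri1}; the spaces on $\Omega$ are defined by restriction. Recall that $\Bs^s_{p,\min(p,q)}\subset\Fs^s_{pq}\subset\Bs^s_{p,\max(p,q)}$. If $s_0-s_1=\frac d{p_0}-\frac d{p_1}>0$, then
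\begin{equation}\label{Eqn::JF}
\As^{s_0}_{p_0q_0}(\R^d)\subset\As^{s_1}_{p_1q_1}(\R^d)\quad\Longleftrightarrow\quad\kappa_0\le\kappa_1.
\end{equation}
This comprises the Sobolev and Jawerth--Franke embeddings; see \cite{ST}.

We use the wavelet isomorphism \cite[Theorem 1.20]{Tri2}. Fix sufficiently smooth Daubechies wavelets $\psi^g_Q$, normalized in $L^\infty$. They are indexed by the dyadic cubes $Q$ of side $2^{-j}$, $j\ge0$, and by at most $2^d$ types $g$. We call a pair $(j,g)$ a \emph{level}. To $f=\sum\lambda^g_Q\psi^g_Q$ we attach the step functions $x_{j,g}=\sum_{|Q|=2^{-jd}}\lambda^g_Q\1_Q$. The map $f\mapsto(2^{js}x_{j,g})$ is an isomorphism of $\Bs^s_{pq}(\R^d)$, respectively $\Fs^s_{pq}(\R^d)$, onto the space of all such sequences in $\ell^q(L^p)$, respectively $L^p(\ell^q)$. In terms of $c^g_Q=2^{j(s-d/p)}\lambda^g_Q$ this reads
\begin{equation}\label{Eqn::Wav}
\|f\|_{\Bs^s_{pq}}\approx\|c\|_{\ell^q(\ell^p)},\qquad
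\|f\|_{\Fs^s_{pq}}\approx\|c\|_{f_{pq}}:=\big\|\big(|Q|^{-1/p}c^g_Q\1_Q\big)_{Q,g}\big\|_{L^p(\ell^q)}.
\end{equation}

We pass to $\Omega$ as in \cite[Section 2]{CLY}, using two facts.
\begin{enumerate}[(W1)]
\item Rychkov's extension operator \cite{Ryc}, followed by a cutoff, embeds the spaces on $\Omega$ isomorphically into those on $\R^d$. The same map serves for all indices under consideration, and the resulting step functions are supported in one bounded cube.
\item There is a dyadic cube $K$ such that all $\psi^g_Q$ with $Q\subset K$ are supported in one compact subset of $\Omega$. On their span the quasi-norms on $\Omega$ and on $\R^d$ are equivalent, because smooth cutoffs are pointwise multipliers.
\end{enumerate}

\begin{conv}\label{Conv::Model}
From now on $\ell^q(L^p)$ and $L^p(\ell^q)$ refer to sequences $x=(x_j)$ of dyadic step functions on the probability space $[0,1)^d$. Their Bernstein numbers are computed on finite sequences.
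\end{conv}

Any such sequence can be realized inside $K$ by placing its terms on distinct, sufficiently high levels. Hence, when $s_0=s_1$, (W1), (W2) and truncation give
\begin{equation}\label{Eqn::Transfer}
b_n\big(\Bs^s_{\infty q}(\Omega)\hookrightarrow\As^s_{pr}(\Omega)\big)\approx b_n\big(\ell^q(L^\infty)\hookrightarrow Y\big)\qquad(p<\infty,\ q<r),
\end{equation}
where $Y=\ell^r(L^p)$ if $\As=\Bs$ and $Y=L^p(\ell^r)$ if $\As=\Fs$.

Finally, let $\xi_j$ be independent symmetric random variables. Besides Khintchine's inequality we use Rosenthal's inequality \cite{Ros} for real $\xi_j$, and the Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT} for Banach-valued $\xi_j$:
\begin{align}
\E\Big|\sum\xi_j\Big|^p&\lesssim_p\sum\E|\xi_j|^p+\Big(\sum\E\xi_j^2\Big)^{p/2}&&(2\le p<\infty),\label{Eqn::Ros}\\
\E\Big\|\sum\xi_j\Big\|^q&\lesssim_q\Big(\E\Big\|\sum\xi_j\Big\|\Big)^q+\E\max_j\|\xi_j\|^q&&(1\le q<\infty).\label{Eqn::HJ}
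\end{align}

\section{Embeddings Between Sequence Spaces}\label{Sec::Seq}

This section has four parts:
\begin{itemize}
\item the case $p_0<p_1$ (Theorem~\ref{Thm::Exact} and Proposition~\ref{Prop::FF});
\item upper bounds for embeddings of $\ell^q(L^\infty)$ (Propositions~\ref{Prop::Up1}--\ref{Prop::Up3});
\item the matching lower bounds (Propositions~\ref{Prop::Low1} and~\ref{Prop::Low2});
\item strict singularity of $L^{p_0}(\ell^{q_0})\hookrightarrow L^{p_1}(\ell^{q_1})$ (Proposition~\ref{Prop::SS}).
\end{itemize}

\subsection{The case $p_0<p_1$}

The argument in \cite{CLY} uses a lemma of V.~Milman \cite[Lemma 4]{Pli}: every $n$-dimensional subspace of $c_0$ contains a nonzero vector whose maximal modulus is attained at $n$ or more coordinates. We need a nonlinear version. It also follows from Ky Fan's theorem \cite{Fan}; see \cite{CFPTT} for a related result on subspaces.

\begin{lem}\label{Lem::Odd}
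Let $N\ge n$, and let $\phi:S^{n-1}\to\R^N\setminus\{0\}$ be continuous and odd. Then for some $z$ the maximum $\max_i|\phi_i(z)|$ is attained by at least $n$ indices $i$.
\end{lem}

\begin{proof}
Suppose not, so that $n\ge2$. Let $\mu(z)$ be the $n$-th largest of the numbers $|\phi_i(z)|$, and put $y_i=\operatorname{sgn}(\phi_i)(|\phi_i|-\mu)_+$. Then $y$ is continuous and odd, and each $y(z)$ has between $1$ and $n-1$ nonzero coordinates. Any $n-1$ columns of the matrix $V=(i^k)_{0\le k\le n-2,\,1\le i\le N}$ are independent. So $Vy:S^{n-1}\to\R^{n-1}$ is odd and has no zero, contrary to the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Exact}]
For the lower bound, take $n$ coordinates in one row, or one coordinate in each of $n$ rows. The upper bound is trivial if the minimum in the exponent is zero. Otherwise let $\delta>0$ be smaller than this minimum, and define finite exponents $p\le p_1$ and $q\le q_1$ by
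\[
\tfrac1p=\tfrac1{p_0}-\delta,\qquad\tfrac1q=\tfrac1{q_0}-\delta.
\]
It suffices to find, in any $n$-dimensional space $E$ of finitely supported sequences, an $x$ with $\|x\|_{\ell^q(\ell^p)}=1$ and $\|x\|_{\ell^{q_0}(\ell^{p_0})}\ge n^\delta$.

Write $x_j=(x_{jk})_k$ for the rows of $x$, and put
\[
\phi_{jk}(x)=\operatorname{sgn}(x_{jk})\,|x_{jk}|^p\,\|x_j\|_p^{q-p}\qquad(\phi_{jk}(x)=0\text{ if }x_j=0).
\]
This map is odd. It is continuous because $|\phi_{jk}(x)|\le\|x_j\|_p^q$. On the unit sphere of $E$ in $\ell^q(\ell^p)$ we have $\sum_{j,k}|\phi_{jk}|=1$. Lemma~\ref{Lem::Odd} therefore gives a point $x$ of that sphere with $|\phi_{jk}(x)|\le1/n$ for all $j,k$. That is, $\|x_j\|_\infty^p\le n^{-1}\|x_j\|_p^{p-q}$ for every nonzero row. Since $p-p_0=pp_0\delta$,
\[
\|x_j\|_p^p\le\|x_j\|_{p_0}^{p_0}\|x_j\|_\infty^{p-p_0}\le\|x_j\|_{p_0}^{p_0}\big(n^{-1}\|x_j\|_p^{p-q}\big)^{p_0\delta}.
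\]
Hence $\|x_j\|_{p_0}\ge n^\delta\|x_j\|_p^{1+q\delta}=n^\delta\|x_j\|_p^{q/q_0}$. Raise this to the power $q_0$ and sum over $j$.
\end{proof}

\begin{prop}\label{Prop::FF}
Let $0<p_0<p_1\le\infty$ and $q_0,q_1\in(0,\infty]$. Then $b_n(f_{p_0q_0}\hookrightarrow f_{p_1q_1})\lesssim n^{\frac1{p_1}-\frac1{p_0}}$, where the target is to be read as $\ell^\infty$ if $p_1=\infty$.
\end{prop}

\begin{proof}
For $c\in f_{p_0q_0}$ put $H=\sup_{Q,g}|Q|^{-1}|c^g_Q|^{p_0}\1_Q$, so that $\int H\le\|c\|_{f_{p_0q_0}}^{p_0}$. Summing a geometric series at each point and then integrating, we get
\[
\#\{(Q,g):|c_Q^g|\ge\eps\}=\int\sum_{|c^g_Q|\ge\eps}|Q|^{-1}\1_Q\lesssim\eps^{-p_0}\int H.
\]
In particular $f_{p_0q_0}\subset c_0$. By Milman's lemma, every $n$-dimensional subspace contains a $c$ with $\|c\|_\infty=1$ and $\int H\gtrsim n$. This settles the case $p_1=\infty$.

For $p_1<\infty$ we use the pointwise argument familiar from Gagliardo--Nirenberg inequalities \cite{BM}. On $Q$ we have $|Q|^{-1/p_1}|c^g_Q|\le|Q|^{-1/p_1}\min(1,(|Q|H)^{1/p_0})$. At a given point, the $\ell^{q_1}$ quasi-norm of these numbers is $\lesssim H^{1/p_1}$, by two geometric series. Thus $\|c\|_{f_{p_1q_1}}\lesssim(\int H)^{1/p_1}\lesssim n^{\frac1{p_1}-\frac1{p_0}}\|c\|_{f_{p_0q_0}}$.
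\end{proof}

\subsection{Upper bounds for $\ell^q(L^\infty)$}

Here and in the next subsection,
\[
0<p<\infty,\qquad0<q<r\le\infty,\qquad\alpha=\tfrac1q-\tfrac1r,\qquad X=\ell^q(L^\infty).
\]
In each of the next three propositions $Y$ denotes the target space. We fix an $n$-dimensional space $E$ of finite sequences such that
\begin{equation}\label{Eqn::Hyp}
\|x\|_X\le M\|x\|_Y\qquad(x\in E),
\end{equation}
and we bound $M$ from below. Note that $M\ge1$.

We regard the elements of $E$ as functions on a finite measure space $T=\bigsqcup_jT_j$. Each $T_j$ is a copy of the same finite probability space, and $x_j=x|_{T_j}$. Let $T'$ be the set of points at which some element of $E$ is nonzero. The next lemma is Lewis's determinant argument \cite{Lew}.

\begin{lem}\label{Lem::Lewis}
Let $\mathcal J\ge0$ be a $C^1$ function on $(0,\infty)^{T'}$ with $\mathcal J(y)/\log\max y\to\infty$ as $\max y\to\infty$. Then $E$ has a basis $f_1,\dots,f_n$ that is orthonormal in $L^2(\omega)$, where $F=(\sum f_i^2)^{1/2}$ and $\omega$ is the gradient of $\mathcal J$ at $F^2$ with respect to the measure of $T$.

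Every unit vector $u\in E$ satisfies $|u|\le F$. The unit vectors $u_t=\sum_if_i(t)f_i/F(t)$, $t\in T'$, satisfy
\begin{equation}\label{Eqn::Lewis}
u_t(t)=F(t),\qquad\int_T\omega F^2=n,\qquad\int_T\omega(t)F(t)^2u_t(t')^2\,dt=F(t')^2.
\end{equation}
\end{lem}

\begin{proof}
Maximize $\log\det(f_1,\dots,f_n)^2-\mathcal J(F^2)$ over all bases of $E$. The maximum exists by the growth condition. Differentiating along $f_i\mapsto f_i+\eps f_k$ gives $\int\omega f_if_k=\delta_{ik}$. The other assertions follow from this and the Cauchy--Schwarz inequality.
\end{proof}

We shall use random vectors $x=\sum_j\eps_jH^j$. Here the pairs $(t_j,H^j)\in T_j\times E$ are independent, and the $\eps_j$ are random signs independent of each other and of the pairs. Conditioning on everything except $\eps_j$ gives
\begin{equation}\label{Eqn::Sign}
\E\|x_j\|_\infty^q\ge\tfrac12\E|H^j(t_j)|^q.
\end{equation}

\begin{prop}\label{Prop::Up1}
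If $p\ge\max(2,r)$ and $\alpha=1/p$, then $b_n(X\hookrightarrow\ell^r(L^p))\lesssim n^{-1/p}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{Lem::Lewis} with $\mathcal J(y)=\frac2r\sum_j(\int_{T_j}y^{p/2})^{r/p}$. On $T_j$ we then have $\omega F^2=\nu_j\pi_j$, where $\nu_j=\|F_j\|_p^r$ and $\pi_j=F_j^p/\|F_j\|_p^p$ is a probability density. Thus $\sum\nu_j=n$. Choose $t_j\in T_j$ independently with density $\pi_j$, and put
\[
x=\sum_{\nu_j\ge1}\eps_j\nu_j^{1/p}u_{t_j},\qquad z=\sum_{i=1}^n\eps_if_i.
\]
By \eqref{Eqn::Lewis}, $\sum_j\nu_j\E u_{t_j}(t)^2\le F(t)^2$ for every $t$. Also $|u_{t_j}|\le F$, and $\nu_j^{2/p}\le\nu_j$ when $\nu_j\ge1$. So \eqref{Eqn::Ros} gives $\E|x(t)|^p\lesssim F(t)^p$. The same holds for $z$ by Khintchine's inequality. As $r\le p$, Jensen's inequality yields $\E\|x\|_Y^r+\E\|z\|_Y^r\lesssim\sum\nu_j=n$.

If $\nu_j<1$, Khintchine's inequality gives $\E\|z_j\|_\infty^q\gtrsim\|F_j\|_\infty^q\ge\nu_j^{q/r}\ge\nu_j$. If $\nu_j\ge1$, then \eqref{Eqn::Sign} gives
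\[
2\E\|x_j\|_\infty^q\ge\nu_j^{q/p}\|F_j\|_{p+q}^{p+q}\|F_j\|_p^{-p}\ge\nu_j^{q/p+q/r}=\nu_j.
\]
Therefore $n\lesssim\E\|x\|_X^q+\E\|z\|_X^q\lesssim M^qn^{q/r}$, that is, $M\gtrsim n^\alpha$.
\end{proof}

\begin{prop}\label{Prop::Up2}
If $2\le p\le q$ and $2q\le r\le\infty$, then $b_n(X\hookrightarrow\ell^r(L^p))\lesssim n^{-\gamma}$, where $\frac1\gamma=p+\frac{1-p/r}\alpha$.
\end{prop}

\begin{proof}
Put $m=M^{1/\alpha}$. We must show that $n\lesssim m^{1-p/r}M^p$. We shall maximize a penalized functional on $E$, and then count the directions in which the maximizer can be perturbed.

\smallskip\noindent\emph{Step 1: the maximizer.} If $r<\infty$, let $\varphi(y)=(y-1)_+^{r/p}$. If $r=\infty$, let $\varphi=0$ on $[0,1]$, $\varphi(y)=1-y-\log(2-y)$ on $[1,2)$, and $\varphi=\infty$ on $[2,\infty)$. Put $w=1+\varphi'$; for $r=\infty$ this is $1/\min(1,2-y)$. For $\delta\ge0$,
\begin{equation}\label{Eqn::Phi}
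\varphi(y+\delta)-\varphi(y)\lesssim
\begin{cases}w(y)\delta&\text{if }w(y)\delta\le\frac12,\\ w(y)\delta+\delta^{r/p}&\text{if }r<\infty.\end{cases}
\end{equation}
Define
\[
G(x)=\sum_j\big(\|x_j\|_\infty^q+\|x_j\|_p^q\big),\qquad\Psi(x)=\sum_j\varphi\big(\|x_j\|_p^p\big).
\]
We claim that $G\le\frac12\Psi+Cm$ on $E$. If $r=\infty$ and $\Psi(x)<\infty$, then $\|x\|_Y\le2^{1/p}$, and so $G(x)\lesssim M^q=m$. If $r<\infty$, then $\|x\|_Y^r\lesssim\Psi(x)+G(x)$. So \eqref{Eqn::Hyp} gives $G\lesssim m^{1-q/r}(\Psi+G)^{q/r}$, and Young's inequality proves the claim.

It follows that $G-\Psi$ attains its maximum on $E$ at some point $x$. Comparison with $0$ gives $\Psi(x)\le G(x)$, and hence $G(x)\lesssim m$. Write $y_j=\|x_j\|_p^p$. Differentiating along the ray through $x$ gives $p\sum_jy_j\varphi'(y_j)=qG(x)$. Put
\[
J=\{j:\|x_j\|_p>\tfrac12\},\qquad w_j=w(y_j),\qquad a_j=\max(1,\|x_j\|_\infty^q).
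\]
Since $\varphi'=0$ on $[0,1]$, we obtain
\begin{equation}\label{Eqn::Mass}
\#J+\sum_{j\in J}(a_j+w_j)\lesssim m,\qquad\text{and}\quad\|x\|_Y^r\lesssim m\ \text{ if }r<\infty.
\end{equation}

\smallskip\noindent\emph{Step 2: perturbations.} For $h\in E$ let $\Delta(h)=\max_\pm\Psi(x\pm h)-\Psi(x)$. By convexity, the average of the two numbers $\|x_j\pm h_j\|_\infty^q$ is at least $\max(\|x_j\|_\infty^q,\|h_j\|_\infty^q)$. By Clarkson's inequality and $2\le p\le q$, the average of $\|x_j\pm h_j\|_p^q$ is at least $\|x_j\|_p^q+\|h_j\|_p^q$. The maximality of $x$ therefore implies
\begin{equation}\label{Eqn::Max}
\sum_j\|h_j\|_p^q+\sum_j\big(\|h_j\|_\infty^q-\|x_j\|_\infty^q\big)_+\le\Delta(h).
\end{equation}
Let $E'$ consist of those $h\in E$ with $\int|x_j|^{p-2}x_jh_j=0$ for all $j\in J$. For such $h$ and $j$, Taylor's formula gives
\[
0\le\|x_j\pm h_j\|_p^p-y_j\lesssim D_j(h):=\int\big(|x_j|^{p-2}h_j^2+|h_j|^p\big).
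\]
For a small constant $c>0$, put $\mathcal U=\{h\in E':\sum_{j\in J}w_jD_j(h)\le c\}$.

Suppose that $h\in\mathcal U$ and $\sum_j\|h_j\|_p^q\le2^{-q}$. Then the levels outside $J$ contribute nothing to $\Psi(x\pm h)$, and \eqref{Eqn::Phi} gives $\Delta(h)\le Cc$. For small $c$, \eqref{Eqn::Max} now shows that $\sum_j\|h_j\|_p^q<2^{-q}$. Since $\mathcal U$ is star-shaped about $0$, continuity along rays shows that this strict inequality holds on all of $\mathcal U$. In particular $\mathcal U$ is bounded, and $\Delta\lesssim1$ on $\mathcal U$.

If $r<\infty$, $h\in\mathcal U$ and $\tau\ge1$, then the second bound in \eqref{Eqn::Phi} gives
\[
\Delta(\tau h)\lesssim\sum_{j\in J}\big(\tau^pw_jD_j(h)+\tau^rD_j(h)^{r/p}\big)+\sum_{j\notin J}\tau^r\|h_j\|_p^r\lesssim\tau^r.
\]
Here we used that a level $j\notin J$ contributes only if $\tau\|h_j\|_p>\frac12\ge\|x_j\|_p$. For a given $j$, apply \eqref{Eqn::Max} to $\tau h$ with $\tau=a_j^{1/r}$, so that $\tau=1$ if $r=\infty$. This gives $\tau^q\|h_j\|_\infty^q\lesssim a_j$. Thus
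\begin{equation}\label{Eqn::Env}
\|h_j\|_\infty\le A_j:=Ca_j^\alpha\qquad(h\in\mathcal U).
\end{equation}

\smallskip\noindent\emph{Step 3: the dimension.} On $E'$ consider the quadratic form
\[
|h|_*^2=c^{-1}\sum_{j\in J}w_j\int\big(|x_j|^{p-2}+A_j^{p-2}\big)h_j^2.
\]
Every ray leaves $\mathcal U$ at a point where $\sum_Jw_jD_j(h)=c$, and at that point $|h|_*\ge1$ by \eqref{Eqn::Env}. So $|\cdot|_*$ is a Euclidean norm whose unit ball lies in $\mathcal U$. By \eqref{Eqn::Env} again, an orthonormal basis $(e_i)$ satisfies $\sum_ie_i^2\le A_j^2$ on $T_j$. Hence
\[
\dim E'=\sum_i|e_i|_*^2\lesssim\sum_{j\in J}w_j\big(\|x_j\|_p^{p-2}a_j^{2\alpha}+a_j^{p\alpha}\big).
\]
If $r=\infty$, then $\|x_j\|_p\lesssim1$ and $a_j^\alpha\lesssim M$, so the sum is $\lesssim mM^p$ by \eqref{Eqn::Mass}. If $r<\infty$, then $w_j\lesssim\|x_j\|_p^{r-p}$ on $J$. Since $r\alpha\ge1$, we also have $\|(a_j^\alpha)\|_{\ell^r(J)}\le(\sum_Ja_j)^\alpha\lesssim M$. By H\"older's inequality and \eqref{Eqn::Mass}, the sum is $\lesssim m^{1-2/r}M^2+m^{1-p/r}M^p$.

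Finally, $n\le\dim E'+\#J$ and $Mm^{-1/r}\ge1$. In both cases we conclude that $n\lesssim m(Mm^{-1/r})^p$.
\end{proof}

\begin{prop}\label{Prop::Up3}
If $2\le p<q$, then $b_n(X\hookrightarrow L^p(\ell^\infty))\lesssim(n\log(n+1))^{-\frac1{2q}}$.
\end{prop}

\begin{proof}
The norm of $Y$ is dominated by each of the norms of $L^p(T)$, $L^q(T)$ and $L^\infty(T)$. Put $\eta=\frac14(\frac12-\frac1q)$. We may assume that $n$ is large and that $M^2\le n^{1/q+\eta}$, as otherwise there is nothing to prove. Let
\[
\mathcal B=\{2^k:k\ge1,\ 2^{kq}\le n^\eta\},\qquad L=\#\mathcal B\approx\log n,\qquad R=\sqrt{nL}.
\]
We shall construct a random $x\in E$ with $\E\|x\|_X^q\gtrsim R$ and $\E\|x\|_Y^q\lesssim1$. Then $M^q\gtrsim R$, as required.

\smallskip\noindent\emph{Step 1: one Euclidean structure for each $b\in\mathcal B$.} Fix a continuous $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $b\in\mathcal B$, apply Lemma~\ref{Lem::Lewis} with $\mathcal J(y)=\int_T\Gamma(y)$. Here $\Gamma(0)=0$, and $\Gamma'$ is chosen so that
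\[
\omega=RF^{p-2}\big(b^{-q}\chi(F)+b^{q-p}\chi(F/b)\big).
\]
Write $F_b$ for the resulting function $F$, and put $h^b_t=u_t$ and $h^{1/b}_t=u_t/b$. For $\beta\in\{b,1/b\}$ let
\[
g_\beta(t)=h^\beta_t(t),\qquad\chi_\beta=\chi(g_\beta/\beta),
\]
both extended by zero off $T'$. Thus $\chi_b=\chi(F_b/b)$ and $\chi_{1/b}=\chi(F_b)$, and $g_\beta>\beta$ wherever $\chi_\beta>0$. The identity $\int\omega F^2=n$ says that $\sum_{\beta=b^{\pm1}}\beta^{q-p}\int\chi_\beta g_\beta^p=n/R$. Summing over $b$, we obtain
\begin{equation}\label{Eqn::Trace}
\sum_\beta\beta^q\int_T\chi_\beta\le\sum_\beta\beta^{q-p}\int_T\chi_\beta g_\beta^p=\frac{nL}R=R.
\end{equation}
For a unit vector $u$, the relations $|u|\le F_b$ and $\int\omega u^2=1$ give
\begin{equation}\label{Eqn::Cost}
\int_{|h|>2}|h|^p\le\frac{\beta^q}R\le1\qquad\text{for }(h,\beta)=(u,b)\text{ and }(h,\beta)=(u/b,1/b).
\end{equation}
In particular $\|u\|_Y\le3$, and so $\|u\|_X\le3M$. Applying this to $u_t$ and to the $f_i$, we get $F_b\le3M$ and $\int_TF_b^q\le n^{q/2}(3M)^q$.

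\smallskip\noindent\emph{Step 2: the random vector.} Choose $(t_j,v_j)\in T_j\times[0,1]$ uniformly and independently. Call $\beta$ admissible for $j$ if $\chi_\beta(t_j)>v_j$. Let $H^j=h^\beta_{t_j}$, where $\beta$ is admissible and has the largest value of $g_\beta(t_j)$. If no $\beta$ is admissible, let $H^j=0$. Put $x=\sum_j\eps_jH^j$.

The admissible $\beta$ are distinct powers of $2$ that are smaller than $H^j(t_j)$. Since $q>p$,
\[
\sum_{\beta\text{ admissible}}\beta^{q-p}g_\beta(t_j)^p\lesssim H^j(t_j)^q.
\]
By \eqref{Eqn::Sign} and \eqref{Eqn::Trace} we get $\E\|x\|_X^q\gtrsim R$.

Let $\sigma(t')^2=\sum_j\E H^j(t')^2$. For each $b$ we have $\omega F_b^2\ge Rb^{-q}(\chi_b+\chi_{1/b})$. So \eqref{Eqn::Lewis} gives
\[
\sigma(t')^2\le\sum_\beta\int_T\chi_\beta(t)h^\beta_t(t')^2\,dt\le\sum_{b\in\mathcal B}\frac{b^q}RF_b(t')^2\le9Ln^{\eta-\frac12}M^2\le9Ln^{-2\eta}\le n^{-\eta}.
\]
The same chain and Step 1 show that $\int_T\sigma^q\le n^C$. Hence $\int_T\sigma^\kappa\le1$ for some constant $\kappa$ depending only on $q$.

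\smallskip\noindent\emph{Step 3: the norm in $Y$.} Write $x=x'+x''$, where $x''=\sum_j\eps_j\tilde H^j$ and $\tilde H^j=H^j\1_{|H^j|>2}$.

A symmetric variable $\xi$ with $|\xi|\le2$ satisfies $\E e^{\theta\xi}\le\exp(e^{2\theta}\E\xi^2)$ for $\theta>0$. Taking $e^\theta=1/\sigma(t)$ gives $\Pb(|x'(t)|>\lambda)\le2e\,\sigma(t)^\lambda$. As $\sigma\le\frac12$, it follows that $\E(|x'(t)|-\kappa)_+^q\lesssim\sigma(t)^\kappa$. Now $\|x'\|_Y\le\kappa+\|(|x'|-\kappa)_+\|_{L^q(T)}$, and therefore $\E\|x'\|_Y^q\lesssim1$.

By \eqref{Eqn::Cost} and \eqref{Eqn::Trace}, we have $\|\tilde H^j\|_{L^p(T)}\le1$ and
\[
\sum_j\E\|\tilde H^j\|_{L^p(T)}^p\le\sum_\beta\frac{\beta^q}R\int_T\chi_\beta\le1.
\]
At each point $t$, the sum $\sum_j\E\tilde H^j(t)^2$ is at most $\min(1,\sum_j\E|\tilde H^j(t)|^p)$. So \eqref{Eqn::Ros}, integrated over $T$, gives $\E\|x''\|_{L^p(T)}^p\lesssim1$. By \eqref{Eqn::HJ}, $\E\|x''\|_Y^q\le\E\|x''\|_{L^p(T)}^q\lesssim1$.
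\end{proof}

\subsection{Lower bounds for $\ell^q(L^\infty)$}

Put $\bar p=\max(p,2)$. Since $b_n$ is monotone, it is enough to consider a sequence of dimensions with bounded ratios.

\begin{prop}\label{Prop::Low1}
Let $\rho=\min(\bar p,q)$ and $\gamma'=\alpha/\big(1+\rho(\frac1q-\frac2r)\big)$. For both $Y=\ell^r(L^p)$ and $Y=L^p(\ell^r)$,
\[
b_n(X\hookrightarrow Y)\gtrsim n^{-\min(1/\bar p,\ \alpha,\ \gamma')}.
\]
\end{prop}

\begin{proof}
Let $N=2n$ be a power of $2$. For $a\in\R^N$, let $\hat a$ be a step function that takes the values $a_1,\dots,a_N$ on sets of measure $1/N$. There is an $n$-dimensional subspace $V\subset\R^N$ on which
\[
\|\hat a\|_{L^p}\gtrsim N^{-1/\bar p}\|a\|_{\bar p}\ge N^{-1/\rho}\|a\|_\rho.
\]
For $p\ge2$ any subspace will do. For $p<2$ use Kashin's theorem \cite{Kas}, which gives a $V$ on which $\|\hat a\|_{L^2}\lesssim\|\hat a\|_{L^1}$; the range $p<1$ then follows from H\"older's inequality.

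The one-term sequences $(\hat a)$, $a\in V$, give $b_n\gtrsim n^{-1/\bar p}$. Sequences of $n$ constants give $b_n\ge n^{-\alpha}$. Now combine the two, and let $x=(a_1,\dots,a_N,w\hat a)$ with $a\in V$ and $w>0$. Then
\[
\|x\|_X\lesssim\|a\|_q+w\|a\|_\infty,\qquad\|x\|_Y\gtrsim\|a\|_r+wN^{-1/\rho}\|a\|_\rho.
\]
With $\theta=\alpha/(\frac1\rho-\frac1r)\in(0,1]$ we have $\|a\|_q\le\|a\|_r^{1-\theta}\|a\|_\rho^\theta$. Hence $\|x\|_X\lesssim\big((N^{1/\rho}/w)^\theta+w\big)\|x\|_Y$. The two terms are equal when $w=N^{\theta/(\rho(1+\theta))}=N^{\gamma'}$.
\end{proof}

\begin{prop}\label{Prop::Low2}
We have $b_n(X\hookrightarrow L^p(\ell^r))\gtrsim n^{-\frac1{2q}}$ if $r<\infty$, and $b_n(X\hookrightarrow L^p(\ell^\infty))\gtrsim(n\log(n+1))^{-\frac1{2q}}$.
\end{prop}

\begin{proof}
Let $D=2^L$ with $L\ge1$. Let $N=D^2$ if $r<\infty$, and $N=D\lfloor D/L\rfloor$ if $r=\infty$. It suffices to show that $b_N\gtrsim D^{-1/q}$.

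For each $0\le l\le L$, split $\{1,\dots,N\}$ into blocks $B$ of length $2^l$. Let the variables $\zeta_B$ be independent, with $\zeta_B$ uniform on $B$; they can be realized as dyadic step functions. To $a\in\R^N$ we attach the sequence $x=(2^{l/q}a_{\zeta_B})_{l,B}$. If $a^*$ is the decreasing rearrangement of $|a|$, then
\begin{equation}\label{Eqn::Xup}
\|x\|_X^q\le\sum_{l=0}^L2^l\sum_{i\le N/2^l}(a_i^*)^q\le2\sum_{i=1}^N(a_i^*)^q\min(D,N/i).
\end{equation}
Let $Z=\sum_{l,B}\min(|x_{l,B}|,1)^r$, where $y^\infty=0$ for $0\le y<1$ and $1^\infty=1$. By independence, $\E Z^2\le(\E Z)^2+\E Z$. If $\E Z\ge1$, the Paley--Zygmund inequality gives $\Pb(Z\ge\frac12)\ge\frac18$, and so $\|x\|_Y\ge c_0:=8^{-1/p}2^{-1/r}$. Normalize $a$ so that $\|x\|_Y=c_0/2$. Then
\[
\E Z=\sum_{i=1}^N\sum_{l=0}^L2^{-l}\min(2^l|a_i|^q,1)^{r/q}<1.
\]
The terms with $l=0$ show that all $|a_i|<1$. If $|a_i|^q\ge1/D$, the least $l$ with $2^l|a_i|^q\ge1$ contributes at least $|a_i|^q/2$ to this sum. So these coordinates satisfy $\sum|a_i|^q\le2$. For the remaining coordinates put $\eta_i=D|a_i|^q<1$. When $r<\infty$, the terms with $l=L$ give $\sum\eta_i^{r/q}\le D$. By \eqref{Eqn::Xup},
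\[
\|x\|_X^q\le4D+2\sum_{i\le N}\eta_i^*\min\Big(1,\frac N{Di}\Big).
\]
If $r<\infty$, the last sum is $\lesssim D^{q/r}D^{1-q/r}=D$ by H\"older's inequality. If $r=\infty$, it is $\lesssim\frac ND(1+\log D)\lesssim D$. Thus $\|x\|_X\lesssim D^{1/q}\|x\|_Y$.
\end{proof}

\subsection{Strict singularity}

\begin{prop}\label{Prop::SS}
Let $0<p_1\le p_0<\infty$ and $0<q_0<q_1\le\infty$. Put $X=L^{p_0}(\ell^{q_0})$ and $Y=L^{p_1}(\ell^{q_1})$.
\begin{enumerate}[(i)]
\item If $p_0<q_0$, there are nonzero dyadic step functions $g_1,g_2,\dots$ such that the quasi-norms of $X$ and $Y$ are equivalent on finite sequences of the form $(c_kg_k)_k$.
\item If $q_0\le p_0$ and $p_1<p_0$, then $X\hookrightarrow Y$ is strictly singular on any space of sequences whose $j$-th terms lie in a finite-dimensional space for each $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We adapt the classical construction of $\ell^a$ from independent heavy-tailed variables. Fix $p_0<a<q_0$. Let the $g_k$ be independent, with $\Pb(g_k=2^{l/a})=2^{-l}$ for $1\le l\le k+1$, and $g_k=0$ otherwise. Suppose that $\sum|c_k|^a=1$. Since $a<q_0$,
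\[
\Pb\big(\|(c_kg_k)\|_{\ell^{q_0}}>\lambda\big)\le\sum_k\E\min(|c_k|g_k/\lambda,1)^{q_0}\lesssim\lambda^{-a}.
\]
Since $a>p_0$, this gives $\|(c_kg_k)\|_X\lesssim1$. On the other hand, $\Pb(|c_k|g_k\ge1)\ge|c_k|^a/2$ whenever $|c_k|^a\ge2^{-k-1}$, and these $k$ carry at least half of $\sum|c_k|^a$. Hence $\Pb(\sup_k|c_k|g_k\ge1)\ge1-e^{-1/4}$, and so $\|(c_kg_k)\|_Y\gtrsim1$.

(ii) Put $q=q_0$, $W=L^q(\ell^q)$ and $Z=L^{q/2}(\ell^\infty)$, so that $\|\cdot\|_Z\le\|\cdot\|_W\le\|\cdot\|_X$. For small $\theta>0$ we have $q_1\ge\frac q{1-\theta}$ and $\frac1{p_1}\ge\frac{1-\theta}{p_0}+\frac{2\theta}q$. H\"older's inequality then gives $\|x\|_Y\le\|x\|_X^{1-\theta}\|x\|_Z^\theta$. So if the embedding is bounded below on an infinite-dimensional subspace $V$, then $\|\cdot\|_W\lesssim\|\cdot\|_Z$ on $V$.

Vanishing on finitely many levels is a condition of finite codimension. We can therefore choose inductively $y^k\in V$ with $\|y^k\|_W=1$, and truncations $x^k$ of $y^k$ with disjoint sets of levels, such that $\|y^k-x^k\|_W\le2^{-k}$. Put $g_k=\sup_j|x^k_j|^q$, so that $\int g_k\le1$. Every finite sum of distinct errors $y^k-x^k$ is bounded in $W$ by a fixed constant. Thus, for every set $S$ of $N$ indices,
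\begin{equation}\label{Eqn::Hump}
N\lesssim\Big\|\sum_{k\in S}x^k\Big\|_W^q\lesssim1+\Big\|\sum_{k\in S}x^k\Big\|_Z^q=1+\big\|\max_{k\in S}g_k\big\|_{L^{1/2}}.
\end{equation}
Let $1/\eps$ be a large integer. Take $1/\eps$ integers $N\ge1/\eps$ for which the intervals $(\eps N,N/\eps]$ are pairwise disjoint. For each $k$, one of them satisfies $\int g_k\1_{\eps N<g_k\le N/\eps}\le\eps$. Some $N$ serves for infinitely many $k$; let $S$ consist of $N$ such indices. Then
\[
\max_{k\in S}g_k\le\eps N+\sum_{k\in S}g_k\1_{\eps N<g_k\le N/\eps}+\sum_{k\in S}g_k\1_{g_k>N/\eps}.
\]
The first sum has integral at most $\eps N$. The second has integral at most $N$ and is supported on a set of measure at most $\eps$. So each of the three terms has $L^{1/2}$ quasi-norm at most $\eps N$. For small $\eps$ this contradicts \eqref{Eqn::Hump}.
\end{proof}

\section{Proof of Theorems \ref{Thm::Dom} and \ref{Thm::Rn}}\label{Sec::Proof}

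We use two families of wavelets of a fixed type, with cubes inside $K$. By \eqref{Eqn::Wav} and (W2), on both $\Omega$ and $\R^d$:
\begin{enumerate}[(a)]
\item wavelets from a single level span $\ell^{p_i}$ in the $i$-th space;
\item wavelets with pairwise disjoint cubes, one from each sufficiently high level, span $\ell^{\kappa_i}$ in the $i$-th space.
\end{enumerate}
When $s_0-\frac d{p_0}=s_1-\frac d{p_1}$, the normalized coefficients $c^g_Q$ are the same for the two spaces.

\begin{prop}\label{Prop::SobEmbed}
Let $s_0-s_1=\frac d{p_0}-\frac d{p_1}>0$. On both $\Omega$ and $\R^d$, the embedding $I$ exists if and only if $\kappa_0\le\kappa_1$. It is then non-compact and satisfies \eqref{Eqn::Sob}. If $\kappa_0=\kappa_1$, it is not strictly singular.
\end{prop}

\begin{proof}
Existence follows from \eqref{Eqn::JF}. The families (a) and (b) give the necessity of $\kappa_0\le\kappa_1$, the non-compactness, the lower bound in \eqref{Eqn::Sob}, and the last assertion. By (W1) it remains to prove the upper bound on $\R^d$. Put $\delta=\frac1{p_0}-\frac1{p_1}$ and $\delta'=\frac1{\kappa_0}-\frac1{\kappa_1}$.

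Type $\Bs\Bs$ is Theorem~\ref{Thm::Exact}, and type $\Fs\Fs$ is Proposition~\ref{Prop::FF}. Consider the mixed types. If $\delta'\ge\delta$, then $q_1\ge p_1$ for type $\Fs\Bs$, and $q_0\le p_0$ for type $\Bs\Fs$. So $I$ factors through $\Fs^{s_0}_{p_0q_0}\hookrightarrow\Bs^{s_1}_{p_1p_1}$, respectively through $\Bs^{s_0}_{p_0p_0}\hookrightarrow\Fs^{s_1}_{p_1q_1}$. Since $\ell^p(\ell^p)=f_{pp}$, Proposition~\ref{Prop::FF} applies.

If $\delta'<\delta$, use \eqref{Eqn::JF} to factor $I$ as
\[
\Fs^{s_0}_{p_0q_0}\hookrightarrow\Bs^s_{pp_0}\hookrightarrow\Bs^{s_1}_{p_1q_1}\qquad\text{or}\qquad\Bs^{s_0}_{p_0q_0}\hookrightarrow\Bs^s_{pp_1}\hookrightarrow\Fs^{s_1}_{p_1q_1},
\]
where $p_0<p<p_1$ and $s-\frac dp=s_0-\frac d{p_0}$. Take $p$ close to $p_0$ in the first case, and close to $p_1$ in the second. By Theorem~\ref{Thm::Exact}, the arrow between the two Besov spaces then has $b_n\lesssim n^{-\delta'}$.
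\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Dom}]
The case $p_0<p_1$ is Proposition~\ref{Prop::SobEmbed}. Let $p_1\le p_0$ and $s_0=s_1=s$. By (W1) and (W2) we may work with the sequences of Convention~\ref{Conv::Model}.

The stated conditions are sufficient for the existence of $I$, by the inequalities of H\"older and Minkowski. Sequences of constants show that $q_0\le q_1$ is necessary, that $I$ is non-compact, and that $I$ is not strictly singular if $q_0=q_1$. The sequence of indicators of $N$ disjoint sets of measure $1/N$ has quasi-norm $1$ in $L^p(\ell^q)$, and $N^{1/q-1/p}$ in $\ell^q(L^p)$. This gives the necessity of the two additional conditions.

\smallskip\noindent(ii): Write $(p,q,r)=(p_1,q_0,q_1)$ and $\alpha=\frac1q-\frac1r$, and use \eqref{Eqn::Transfer}. Put $\gamma_0=\min(\frac1{\bar p},\alpha,\frac1{2q})$. Then $\gamma=\gamma_0$, except for type $\Bs\Bs$ with $\bar p<q$ and $r>2q$. In that case $\frac1\gamma=\bar p+\frac{1-\bar p/r}\alpha$.

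Define $p'=1/\gamma_0$ and $1/r'=1/q-\gamma_0$. Then $p'\ge\bar p$ and $r'\le\min(r,p')$. So $\ell^{r'}(L^{p'})$ embeds into both $\ell^r(L^p)$ and $L^p(\ell^r)$, and Proposition~\ref{Prop::Up1} gives $b_n(I)\lesssim n^{-\gamma_0}$. In the remaining $\Bs\Bs$ case, the upper bound is Proposition~\ref{Prop::Up2} with $\bar p$ in place of $p$. The upper bound in \eqref{Eqn::Log} is Proposition~\ref{Prop::Up3}, again with $\bar p$.

The lower bound is Proposition~\ref{Prop::Low1} for type $\Bs\Bs$, and also for type $\Bs\Fs$ when $q\le\bar p$. For type $\Bs\Fs$ with $q>\bar p$ and $r<\infty$, combine $b_n\gtrsim n^{-\alpha}$ with Proposition~\ref{Prop::Low2}. The latter also gives the lower bound in \eqref{Eqn::Log}.

\smallskip\noindent(iii): If $q_0=q_1$, we have seen that $I$ is not strictly singular. Let $q_0<q_1$, so that $p_0<\infty$ or $p_0=p_1=\infty$. In the first case take the span of $n$ Rademacher functions on one level, as in \cite{CLY}. In the second take any $n$-dimensional subspace of one level. Both give $b_n(I)\gtrsim1$.

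Under the second listed condition, the family (b) shows that $I$ is not strictly singular. Under the third, so does Proposition~\ref{Prop::SS}(i). Suppose that none of the three conditions holds. We show that $I$ is strictly singular.
\begin{itemize}
\item Type $\Bs\Bs$ is \cite[Theorem 1.1(iv)]{CLY}. In particular $\Bs^s_{pq}(\Omega)\hookrightarrow\Bs^s_{pr}(\Omega)$ is strictly singular whenever $q<r$.
\item Type $\Fs\Fs$ is Proposition~\ref{Prop::SS}(ii), together with (W1).
\item For type $\Bs\Fs$ with $q_0<p_0$, factor $I$ through $\Bs^s_{p_0q_0}\hookrightarrow\Bs^s_{p_0,\min(p_0,q_1)}$. If $q_0=p_0$, then $p_1<p_0$ and the source is $\Fs^s_{p_0p_0}$, so the previous case applies.
\item For type $\Fs\Bs$ with $p_1<q_1$, factor $I$ through $\Bs^s_{p_1,\max(p_1,q_0)}\hookrightarrow\Bs^s_{p_1q_1}$. If $p_1=q_1$, then $q_0<p_1<p_0$ and the target is $\Fs^s_{p_1p_1}$, so the $\Fs\Fs$ case applies again.\qedhere
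\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Rn}]
Part (i) is Proposition~\ref{Prop::SobEmbed}. On the infinite-dimensional span of one level, $I$ is equivalent to $\ell^{p_0}\hookrightarrow\ell^{p_1}$. This proves (iii) and the lower bound in (ii). For the upper bound in (ii), choose $\sigma_0<s_0$ and $\sigma_1>s_1$ with $\sigma_0-\sigma_1=\frac d{p_0}-\frac d{p_1}$. Then $I$ factors through $\Bs^{\sigma_0}_{p_0p_0}\hookrightarrow\Bs^{\sigma_1}_{p_1p_1}$, to which (i) applies.
\end{proof}

\section{Further Remarks}\label{Sec::Further}

An embedding between homogeneous Besov spaces exists exactly when $s_0-s_1=\frac d{p_0}-\frac d{p_1}\ge0$ and $q_0\le q_1$. It is then isomorphic to $\ell^{q_0}(\ell^{p_0})\hookrightarrow\ell^{q_1}(\ell^{p_1})$; see \cite[Section 5]{CLY}. So Theorem~\ref{Thm::Exact} gives the following.

\begin{cor}
Whenever the embedding exists,
\[
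b_n\big(\dot\Bs^{s_0}_{p_0q_0}(\R^d)\hookrightarrow\dot\Bs^{s_1}_{p_1q_1}(\R^d)\big)\approx n^{-\min\left(\frac1{p_0}-\frac1{p_1},\ \frac1{q_0}-\frac1{q_1}\right)}.
\]
\end{cor}

Theorem~\ref{Thm::Exact} also sharpens the estimates of \cite{CLY2}. Let $1<p<d/k$, $p^*=\frac{dp}{d-kp}$ and $0<q<r\le\infty$, and let $\Omega\subseteq\R^d$ be any nonempty open set. It is shown there that the Bernstein numbers of $W_0^kL^{p,q}(\Omega)\hookrightarrow L^{p^*,r}(\Omega)$ are $\gtrsim n^{1/r-1/q}$. It is also shown that, for every small $\delta>0$, they are bounded by a constant times those of $\ell^q(\ell^{p+\delta})\hookrightarrow\ell^r(\ell^{p^*-\delta})$. Hence they are $\approx n^{1/r-1/q}$ whenever $\frac1q-\frac1r<\frac kd$. This order was obtained in \cite{CLY2} for $p<q<r<p^*$. When $\frac1q-\frac1r\ge\frac kd$ we get the bound $C_\eps n^{-k/d+\eps}$, and we do not know whether $\eps$ can always be removed.

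We have not considered the spaces $\Fs^s_{\infty q}$ with $q<\infty$, or the question in \cite[Section 6]{CLY} about general unbounded domains.

\begin{thebibliography}{CFPTT}

\bibitem[BG]{BG} J.~Bourgain and M.~Gromov, \emph{Estimates of Bernstein widths of Sobolev spaces}, in Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 176--185.

\bibitem[BM]{BM} H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. 1 (2001), 387--404.

\bibitem[CFPTT]{CFPTT} I.~Chalendar, E.~Fricain, A.~I.~Popov, D.~Timotin and V.~G.~Troitsky, \emph{Finitely strictly singular operators between James spaces}, J. Funct. Anal. 256 (2009), 1258--1268.

\bibitem[CLY1]{CLY} C.~Y.~Chuah, J.~Lang and L.~Yao, \emph{A classification theorem on non-compact embeddings between Besov spaces}, arXiv:2410.10731.

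\bibitem[CLY2]{CLY2} C.~Y.~Chuah, J.~Lang and L.~Yao, \emph{A Bourgain--Gromov problem on non-compact Sobolev--Lorentz embeddings}, arXiv:2502.05308.

\bibitem[EL]{EL} D.~E.~Edmunds and J.~Lang, \emph{Notes on non-compact maps and the importance of Bernstein numbers}, arXiv:2503.19600.

\bibitem[Fan]{Fan} K.~Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. 56 (1952), 431--437.

\bibitem[Kas]{Kas} B.~S.~Kashin, \emph{The widths of certain finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

\bibitem[LM]{LM} J.~Lang and Z.~Mihula, \emph{Different degrees of non-compactness for optimal Sobolev embeddings}, J. Funct. Anal. 284 (2023); arXiv:2211.07282.

\bibitem[LT]{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem[LR]{LR} P.~Lef\`evre and L.~Rodr\'iguez-Piazza, \emph{Finitely strictly singular operators in harmonic analysis and function theory}, Adv. Math. 255 (2014), 119--152.

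\bibitem[Lew]{Lew} D.~R.~Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212.

\bibitem[Ngu]{Ngu} V.~K.~Nguyen, \emph{Bernstein numbers of embeddings of isotropic and dominating mixed Besov spaces}, arXiv:1411.7246.

\bibitem[Pli]{Pli} A.~Plichko, \emph{Superstrictly singular and superstrictly cosingular operators}, in Functional Analysis and its Applications, North-Holland Math. Stud. 197, 2004, 239--255.

\bibitem[Ros]{Ros} H.~P.~Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem[Ryc]{Ryc} V.~S.~Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. 60 (1999), 237--257.

\bibitem[ST]{ST} W.~Sickel and H.~Triebel, \emph{H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type}, Z. Anal. Anwendungen 14 (1995), 105--140.

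\bibitem[Tri1]{Tri1} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem[Tri2]{Tri2} H.~Triebel, \emph{Function Spaces and Wavelets on Domains}, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
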